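\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\bf Rigorous bounds on the end of the disorder line of spin-$S$}
\centerline{\bf antiferromagnetic chains with dimerization and frustration}
\vskip 1 true cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\leftline{\bf Abstract}
\vskip .5 true cm

We determine, within proved limits, how far the exactly dimerized ground state extends along the disorder line $2J_2+\delta=1$ of the spin-$S$ Heisenberg chain with bond alternation $\delta$ and second neighbor exchange $J_2$. There is a sharp end point $\delta_c$. Above it the dimer state is the unique ground state and is gapped. At $\delta_c$ the ground state energy density is singular. For every $S\ge1$, the ratio $\lambda_c=(1+\delta)/J_2$ at the end point satisfies $\frac{3}{10}(5S+4)<\lambda_c\le\frac13(5S+4)$. These limits differ by a factor of $10/9$, and the upper one improves the Shastry-Sutherland bound $2(S+1)$. For spin-$1$ we prove that $0.156<\delta_c<0.174$. This replaces the analytical bound $\delta_c\le1/3$ and rules out the value $0.136$ obtained by the density matrix renormalization group. We also show that $\lambda_c/S$ has a limit as $S\to\infty$, which lies between $3/2$ and $5/3$.

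\newpage

\centerline{\bf I. INTRODUCTION}
\vskip .5 true cm

Few features of the phase diagram of a frustrated antiferromagnet are known exactly. For the chain with an alternation $\delta$ and a second neighbor exchange $J_2$, the best known one is the line $2J_2+\delta=1$, on which a product of singlets is an eigenstate for every spin $S$ \cite{SS}. For spin-$\frac12$ this state is a ground state all the way to the Majumdar-Ghosh point $\delta=0$ \cite{MG}. For $S\ge1$ it is a ground state only on a part of the line. The end of that part is a zero temperature phase transition.

Shastry and Sutherland's decomposition into triangles shows that the singlets survive for $\delta\ge S/(S+2)$ \cite{SS}. Later treatments of general spin obtain the same condition \cite{LM}, and we know of no better analytical one for this chain. Pati, Chitra, Sen, Ramasesha and Krishnamurthy \cite{PAT} mapped the spin-$\frac12$ and spin-$1$ diagrams by the density matrix renormalization group (DMRG). Using numerically treated clusters of increasing size, they concluded that the spin-$1$ line continues from $\delta=1/3$ down to about $0.136$, where it enters a region in which their calculations did not converge. Matera and Lamas \cite{ML} studied the line for several spins by mean field theory and by numerical work on $40$ sites. For the related two-dimensional model, L\"ow and M\"uller-Hartmann \cite{LOW} derived two-sided bounds, which scale as $1/S$ and $1/\sqrt S$ at large spin.

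In this paper we enclose the end point of the chain for all $S\ge1$, between bounds whose ratio is $10/9$. For spin-$1$ we narrow the enclosure to $\delta_c=0.165\pm0.009$. The value $0.136$ lies outside this interval, so the spin-$1$ diagram of Ref.~\cite{PAT} has to be corrected there. All the calculations can be checked by hand.

The general methods are old. Lower bounds on the energy from clusters go back to Anderson \cite{AND}. Improving them by terms which cancel between adjacent clusters is the dual form of the relaxations discussed in Ref.~\cite{KUL}. Three-dimer clusters have been used for the fully frustrated ladder, where the spin of every dimer is conserved \cite{CS}. Our trial states are rotationally invariant matrix product states \cite{AKLT,MPS}. The new ingredient is a choice of clusters which conserves enough quantum numbers to be handled for all $S$, although the chain itself does not conserve the dimer spins.

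\vskip .8 true cm
\centerline{\bf II. THE CLUSTER METHOD AND THE END OF THE DISORDER LINE}
\vskip .5 true cm

We consider open chains and rings of $2M$ sites with
\begin{equation}
H=\sum_i[1-(-1)^i\delta]\,{\bf S}_i\cdot{\bf S}_{i+1}+J_2\sum_i{\bf S}_i\cdot{\bf S}_{i+2},
\end{equation}
where $2J_2+\delta=1$ and $0\le\delta<1$. The dimer $k$ consists of ${\bf a}_k={\bf S}_{2k-1}$ and ${\bf b}_k={\bf S}_{2k}$. As in Ref.~\cite{LM}, we use the variables ${\bf L}_k={\bf a}_k+{\bf b}_k$ and ${\bf K}_k={\bf a}_k-{\bf b}_k$. Let $\psi$ be the product of singlets on the dimers, and let $E_\psi=-M(1+\delta)S(S+1)$. Then
\begin{equation}
h(\lambda)\equiv\frac{H-E_\psi}{J_2}=\frac\lambda2\sum_k{\bf L}_k^2+\sum_kV_k,
\qquad \lambda=\frac{1+\delta}{J_2}=\frac{2(1+\delta)}{1-\delta},
\label{h}
\end{equation}
with
\begin{align}
V_k&={\bf L}_k\cdot{\bf a}_{k+1}+{\bf b}_k\cdot{\bf L}_{k+1}\nonumber\\
&={\bf L}_k\cdot{\bf L}_{k+1}+\tfrac12({\bf L}_k\cdot{\bf K}_{k+1}-{\bf K}_k\cdot{\bf L}_{k+1}).
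\end{align}
Since $h\psi=0$, the state $\psi$ is a ground state exactly when $h\ge0$. Our results are as follows.

\medskip\noindent{\bf Theorem.} {\it For each $S\ge1$ there is a number $\lambda_c$, with a corresponding $\delta_c=(\lambda_c-2)/(\lambda_c+2)$, which has the following properties.

(i) For $\delta>\delta_c$, $\psi$ is the unique ground state of every open chain, and the gap is at least $2(\delta-\delta_c)/(1-\delta_c)$. The same holds for long rings, up to a correction $O(1/M)$ in the gap bound. For $\delta<\delta_c$, the ground state energy density is strictly below that of $\psi$.

(ii) For every $S\ge1$,
\begin{equation}
\tfrac3{10}(5S+4)<\lambda_c\le\tfrac13(5S+4),
\qquad\text{i.e.,}\qquad
\frac{15S-8}{15S+32}<\delta_c\le\frac{5S-2}{5S+10}.
\label{main}
\end{equation}

(iii) For $S=1$, $2.741<\lambda_c\le2.84$, so that $0.156<\delta_c<0.174$.

(iv) The ratio $\lambda_c/S$ converges as $S\to\infty$ to a number in $[3/2,5/3]$.}
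\medskip

For small spins the proofs give the following intervals.
\begin{center}
\begin{tabular}{c|c|c}
$S$ & Upper bound on $\delta_c$ from Ref.~\cite{SS} & Present work\\ \hline
$1$ & $1/3$ & $0.156<\delta_c<0.174$\\
$3/2$ & $3/7$ & $0.270<\delta_c<0.315$\\
$2$ & $1/2$ & $0.355<\delta_c\le0.400$\\
$5/2$ & $5/9$ & $0.424<\delta_c<0.467$
\end{tabular}
\end{center}
We prove (i) and the upper bounds on $\lambda_c$ in this section. The lower bounds and (iv) are proved in Sec.~III.

\vskip .5 true cm
\centerline{\bf A. The end point is sharp}
\vskip .5 true cm

Let $h_M(\lambda)$ be the operator (\ref{h}) for an open chain. It increases with $\lambda$. We define $\lambda_c$ as the smallest $\lambda$ for which $h_M(\lambda)\ge0$ for all $M$; it is finite by Sec.~II~B. For $\lambda>\lambda_c$,
\[
h_M(\lambda)\ge\tfrac12(\lambda-\lambda_c)\sum_k{\bf L}_k^2\ge(\lambda-\lambda_c)(1-|\psi\rangle\langle\psi|),
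\]
and $J_2(\lambda-\lambda_c)=2(\delta-\delta_c)/(1-\delta_c)$. For a ring, $(M-1)h(\lambda)$ is the sum of the $M$ open chain operators $h_M(\lambda(M-1)/M)$ obtained by cutting one bond between dimers. The same inequality therefore holds with $\lambda_c$ replaced by $\lambda_cM/(M-1)$.

For $\lambda<\lambda_c$, some $h_M$ has an eigenvector with a negative eigenvalue. We fill a long chain or ring with copies of this vector, separated by singlet dimers. The expectation values of $\bf L$ and $\bf K$ vanish in a singlet, so the connecting terms $V_k$ contribute nothing. The energy density of $h$ is thus negative, which proves (i). Since this density is zero for $\lambda\ge\lambda_c$, it is not analytic at $\lambda_c$.

Adding singlet dimers also shows that positivity on all long rings implies positivity on all open chains. To bound $\lambda_c$ from above, it is therefore enough to write the ring operator as $h=\sum_kG_k$ with $G_k\ge0$. Our $G_k$ will act on a {\it center}, the dimer $k$, and on its two {\it neighbors} $k\pm1$.

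\vskip .5 true cm
\centerline{\bf B. Two adjacent dimers}
\vskip .5 true cm

A dimer has spin $\ell=0,1,\dots,2S$. Exchanging its two sites preserves $\bf L$ and reverses $\bf K$. The operator $\bf K$ changes $\ell$ by $\pm1$. In the conventions of Ref.~\cite{EDM}, the reduced matrix elements obey
\begin{equation}
\begin{gathered}
|\langle\ell\|{\bf L}\|\ell\rangle|^2=\ell(\ell+1)(2\ell+1),\qquad
|\langle\ell\|{\bf K}\|\ell-1\rangle|^2=\ell\kappa_\ell^2,\\
\kappa_\ell^2=(2S+1)^2-\ell^2 .
\end{gathered}
\label{red}
\end{equation}
For vector operators $\bf A$ and $\bf B$ on two systems coupled to total spin $T$, we have the standard formula
\begin{equation}
|\langle\ell_1j_1;T|{\bf A}\cdot{\bf B}|\ell_2j_2;T\rangle|=
\left|\begin{Bmatrix}T&j_1&\ell_1\\1&\ell_2&j_2\end{Bmatrix}
\langle\ell_1\|{\bf A}\|\ell_2\rangle\langle j_1\|{\bf B}\|j_2\rangle\right| .
\label{sixj}
\end{equation}

Let primes denote a neighbor, and let $T$ be the total spin of the center and that neighbor. The operator ${\bf L}\cdot{\bf a}'=\frac12{\bf L}\cdot{\bf L}'+\frac12{\bf L}\cdot{\bf K}'$ is tridiagonal in $\ell'$ at fixed $\ell$ and $T$. Its diagonal entries are
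\begin{equation}
\tfrac14[T(T+1)-\ell(\ell+1)-\ell'(\ell'+1)],
\label{diag}
\end{equation}
and its entry between $\ell'-1$ and $\ell'$ has the square
\begin{equation}
\beta=\frac{\kappa_{\ell'}^2}{16}\;
\frac{[(T+\ell+1)^2-\ell'^2]\,[\ell'^2-(T-\ell)^2]}{4\ell'^2-1}.
\label{off}
\end{equation}
Adding the spins $\ell$ and $S$ also gives
\begin{equation}
{\bf L}\cdot{\bf a}'\ge-\min(\ell,S)\,[\max(\ell,S)+1]\ge-\ell(S+1).
\label{tri}
\end{equation}
Hence $\frac\lambda4{\bf L}^2+{\bf L}\cdot{\bf a}'\ge0$ for $\lambda\ge2(S+1)$. This is the bound of Ref.~\cite{SS}.

We shall often use the following elimination rule. If $d>0$ and $sd\ge\beta$, then
\[
d|y|^2-2\sqrt\beta\,|xy|\ge-s|x|^2 .
\]
So a state with diagonal entry at least $d$, coupled to just one other state, may be removed if we lower the diagonal entry of that other state by $s$.

\vskip .5 true cm
\centerline{\bf C. Clusters for $S\ge3/2$}
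\vskip .5 true cm

We set $\lambda=(5S+4)/3$, $\epsilon=\lambda/2$ and $X=S(S+1)$. Let $F(\ell,\ell',T)$ be antisymmetric in $\ell$ and $\ell'$, with
\begin{equation}
\begin{gathered}
F(1,2,1)=2.24S+0.15,\qquad F(1,2,2)=S+0.56,\\
F(1,2,3)=S/2,\qquad F(1,\ell',T)=2S+1\quad(\ell'\ge3).
\end{gathered}
\end{equation}
All values not fixed by these and by antisymmetry are zero. We define
\[
G_k=\tfrac\lambda2{\bf L}_k^2+{\bf L}_k\cdot({\bf b}_{k-1}+{\bf a}_{k+1})+F_{k,k-1}+F_{k,k+1}.
\]
The terms $F$ cancel in $\sum_kG_k$, which equals $h$. Each $G_k$ conserves the spin $\ell$ of its center. After exchanging the two sites of the left neighbor, it is the sum of two halves of the same form,
\[
g=\tfrac\lambda4\ell(\ell+1)+{\bf L}\cdot{\bf a}'+F(\ell,\ell',T).
\]

For $\ell=0$ we have $g=0$. For $\ell\ge3$, Eq.~(\ref{tri}) gives $g\ge3(\lambda-S-1)-(2S+1)=0$. For $\ell=2$ and $T\ne1,2$, it gives $g\ge\frac32\lambda-2(S+1)-S/2=0$.

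The other cases use the eliminations in the table below, carried out from top to bottom. Each $d$ is a positive lower bound on the diagonal entry left by the preceding steps. In every row, all three coefficients of the quadratic polynomial $sd-\beta$ in $S$ are non-negative. The row with $\ell'=4$ is not needed for $S=3/2$. In the last three rows we have first subtracted
\[
\theta=(S+1)/20
\]
from the diagonal entries with $\ell'\ge2$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cc|l|l|l}
$(\ell,T)$ & $\ell'$ removed & $d$ & $\beta$ & $s$\\ \hline
$(2,1)$ & 3 & $2.5S-2$ & $\frac25(X-2)$ & $0.16S+0.3$\\
 & 2 & $2.34S-0.8$ & $\frac35(X-\frac34)$ & $0.26S+0.35$\\ \hline
$(2,2)$ & 4 & $2.5S-3$ & $\frac47(X-\frac{15}4)$ & $0.23S+0.51$\\
 & 3 & $2.27S-1.51$ & $\frac{36}{35}(X-2)$ & $0.46S+0.76$\\
 & 2 & $2.04S-0.26$ & $\frac75(X-\frac34)$ & $0.7S+0.78$\\
 & 0 & $2.5S+2$ & $2X$ & $0.8S+0.16$\\ \hline
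$(1,1)$ & 2 & $3.02S-0.74$ & $\frac13(X-\frac34)$ & $0.111S+0.138$\\ \hline
$(1,2)$ & 3 & $2.78S-0.39$ & $\frac25(X-2)$ & $0.15S+0.17$\\
 & 2 & $1.63S+0.5$ & $\frac35(X-\frac34)$ & $0.37S+0.26$
\end{tabular}
\end{center}

For $\ell=2$, the entries with $\ell'=1$ start from $2.5S+0.5-F(1,2,1)$ and $2.5S+1.5-F(1,2,2)$. The eliminations reduce both to exactly zero. Thus $g\ge0$ for $\ell=2$.

It remains to treat $\ell=1$. If $T\ge3$, then $\ell'\ge2$, and (\ref{tri}) gives
\[
g\ge\epsilon-(S+1)+S/2=(S-1)/3\ge\theta .
\]
Together with the last three rows of the table, this shows that $g\ge\tilde g\oplus\theta$. Here $\theta$ acts on the states with $\ell'\ge2$, and $\tilde g$ acts on those with $\ell'\le1$. The operator $\tilde g$ has the diagonal entry $\epsilon$ for $\ell'=0$, and the diagonal entries
\begin{equation}
e_0=\epsilon-1,\qquad e_1=0.722S+0.028,\qquad e_2=0.46S+0.9
\end{equation}
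for $\ell'=1$ and $T=0,1,2$. All of these are positive. Its only off-diagonal entry $c$ joins the two states with $T=1$, and $c^2=2X/3$.

The sum of the two operators $\tilde g\oplus\theta$ conserves, for each neighbor, whether or not $\ell'\ge2$. If both neighbors have $\ell'\ge2$, the sum is $2\theta>0$. If only one has, we need $\tilde g+\theta\ge0$. This holds because
\[
(\epsilon+\theta)(e_1+\theta)-c^2\ge0.015S^2-0.046S+0.055>0,
\]
the discriminant being negative.

Finally, let both neighbors be singlets or triplets. We classify the states by the total spin $I$ of the cluster and by their parity under exchange of the neighbors. If both neighbors are triplets, we couple them to spin $j$; the parity is then $(-1)^j$.

Apart from the even block with $I=1$, each block contains at most one state with one triplet neighbor and at most one state with two. The first has the diagonal entry $\epsilon+e_I$. Let $W$ be the weight of $T=1$, for a given half, in the second state. Its diagonal entry is then at least $2We_1$, and the coupling between the two states has the square $2Wc^2$. The block is non-negative if $e_1(\epsilon+e_I)\ge c^2$. This is true because $e_1\ge2S/3$ and $\epsilon+e_I\ge S+1$.

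The even block with $I=1$ contains the state with two singlet neighbors. Its diagonal entry is $2\epsilon$, and it couples with strength $\sqrt2\,c$ to the state with one triplet neighbor. Eliminating it lowers the entry of the latter to
\[
D=\epsilon+e_1-c^2/\epsilon\ge0.755S+0.534 ,
\]
where we used $c^2/\epsilon\le0.8S+0.16$. The rest of the block is spanned by the states $j=0$ and $j=2$. Let a vector in this span have amplitudes $y_T$ for the spin $T$ of one half. It is orthogonal to the state $j=1$, whose weights for $T=0,1,2$ are $\frac13,\frac14,\frac5{12}$. Therefore $\sqrt3\,|y_1|\le2|y_0|+\sqrt5\,|y_2|$. By the Cauchy-Schwarz inequality, its energy satisfies
\[
2\sum_Te_T|y_T|^2\ge2(e_1+\phi)|y_1|^2,\qquad \phi(e_0,e_2)=\frac{3}{4/e_0+5/e_2}.
\]
Its coupling to the state with one triplet neighbor has modulus $\sqrt2\,c|y_1|$. The block is thus non-negative if
\begin{equation}
D\,(e_1+\phi)\ge c^2 .
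\label{crit}
\end{equation}
The function $\phi$ is concave and homogeneous of degree one, and hence superadditive. It follows that
\[
\phi\ge\phi(\tfrac{11}{12},1.59)+(S-\tfrac32)\,\phi(\tfrac56,0.46)\ge0.191S+0.112 .
\]
We obtain
\begin{align*}
D(e_1+\phi)-c^2&\ge(0.755S+0.534)(0.913S+0.14)-\tfrac23X\\
&\ge0.022S^2-0.074S+0.074>0,
\end{align*}
where the discriminant is again negative. This proves $G_k\ge0$, and so $\lambda_c\le(5S+4)/3$ for $S\ge3/2$.

\vskip .5 true cm
\centerline{\bf D. Clusters for spin-$1$}
\vskip .5 true cm

For $S=1$ we can do better by assigning the transitions $1\leftrightarrow2$ of a dimer to the cluster of which it is the center. Write ${\bf K}={\bf K}^{(1)}+{\bf K}^{(2)}$, where ${\bf K}^{(\ell)}$ connects the spins $\ell-1$ and $\ell$. We take $\lambda=2.84$ and
\begin{equation}
G_k=\frac\lambda2{\bf L}_k^2+\sum_\pm\Big[\tfrac12{\bf L}_k\cdot{\bf L}_{k\pm1}
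\pm\tfrac12{\bf L}_k\cdot{\bf K}^{(1)}_{k\pm1}
\mp\tfrac12{\bf K}^{(2)}_k\cdot{\bf L}_{k\pm1}+F_{k,k\pm1}\Big].
\end{equation}
Now $F=0.3({\bf L}\cdot{\bf L}'+1)$ for $(\ell,\ell')=(2,1)$, $F$ is the negative of this for $(\ell,\ell')=(1,2)$, and $F=0$ otherwise. Again $\sum_kG_k=h$.

The operator $G_k$ annihilates all states with a singlet center, so we may assume $\ell=1$ or $2$. It also conserves whether a neighbor is {\it low} ($\ell'\le1$) or {\it high} ($\ell'=2$). The term $\frac\lambda2{\bf L}^2$ equals $2.84$ for $\ell=1$ and $8.52$ for $\ell=2$. We may share it between the two halves in any way that depends on these conserved labels.

Suppose that one half receives $\alpha_1$ for $\ell=1$ and $\alpha_2$ for $\ell=2$. By (\ref{diag}) and (\ref{off}), it consists of the following tridiagonal blocks.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cc|l|l|l}
Neighbor & $T$ & States $(\ell,\ell')$ & Diagonal entries & $\beta$\\ \hline
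low & 0 & $(1,1)$ & $\alpha_1-1$ & \\
 & 1 & $(1,0),(1,1),(2,1)$ & $\alpha_1,\ \alpha_1-0.5,\ \alpha_2-2.1$ & $\frac43,\ \frac5{12}$\\
 & 2 & $(1,1),(2,1),(2,0)$ & $\alpha_1+0.5,\ \alpha_2-0.5,\ \alpha_2$ & $\frac34,\ 4$\\
 & 3 & $(2,1)$ & $\alpha_2+1.9$ & \\ \hline
high & 0 & $(2,2)$ & $\alpha_2-3$ & \\
 & 1 & $(1,2),(2,2)$ & $\alpha_1-0.9,\ \alpha_2-2.5$ & $\frac34$\\
 & 2 & $(1,2),(2,2)$ & $\alpha_1-0.5,\ \alpha_2-1.5$ & $\frac74$\\
 & 3 & $(1,2),(2,2)$ & $\alpha_1+0.1,\ \alpha_2$ & $2$\\
 & 4 & $(2,2)$ & $\alpha_2+2$ &
\end{tabular}
\end{center}

If both neighbors are high, we give $(\alpha_1,\alpha_2)=(1.42,4.26)$ to each half. If only one is high, we give it $(1.24,4.72)$ and give $(1.6,3.8)$ to the low one. Every block is then positive. The closest cases have $T=1$:
\[
0.52\times1.76>\tfrac34,\qquad 0.34\times2.22>\tfrac34,\qquad
1.1>\frac{4/3}{1.6}+\frac{5/12}{1.7}.
\]

Now let both neighbors be low, and let $I$ be the total spin of the cluster.

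\medskip\noindent{\it Total spin $I\ge2$.} We give $(1.42,4.26)$ to each half. The elimination rule shows that the block with $T=1$ is at least $-0.2$, and that the blocks with $T=2,3$ are at least $1$. The value $T=0$ cannot occur. Hence
\[
G_k\ge2-1.2(P_-+P_+),
\]
where $P_\pm$ project on $T=1$ in the two halves. These projectors commute with the spins of all three dimers. Both can be non-zero only if $I=2$ and both neighbors are triplets. In that case each selects one multiplet, and the overlap of the two multiplets is
\[
3\left|\begin{Bmatrix}1&\ell&1\\1&2&1\end{Bmatrix}\right|
=\tfrac12\quad(\ell=1),\qquad \tfrac1{10}\quad(\ell=2).
\]
So $P_-+P_+\le3/2$, and $G_k\ge0.2$.

\medskip
For $I=0$ and $1$ we use the full cluster. After exchanging the sites of the left neighbor, it takes the form
\[
G_k=G^{\rm diag}+\tfrac12{\bf L}\cdot{\bf R}+\tfrac12{\bf K}^{(2)}\cdot{\bf Q},
\]
with ${\bf R}={\bf K}^{(1)}_{k-1}+{\bf K}^{(1)}_{k+1}$ and ${\bf Q}={\bf L}_{k-1}-{\bf L}_{k+1}$. Let $\bf j$ be the total spin of the neighbors, and let $\nu$ be the number of triplets among them. Then
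\[
G^{\rm diag}=2.84+0.5\,{\bf L}\cdot{\bf j}\quad(\ell=1),\qquad
G^{\rm diag}=8.52+0.8\,{\bf L}\cdot{\bf j}+0.3\,\nu\quad(\ell=2).
\]
We denote the multiplets of the two neighbors by $o$ (two singlets), $w_\pm$ (one triplet, even or odd under exchange) and $t_j$ (two triplets with spin $j$). From (\ref{red}), the non-zero squared reduced matrix elements are
\begin{align*}
{\bf R}:&\quad o\,w_+:16,\qquad w_+t_0:\tfrac{16}3,\qquad w_-t_1:16,\qquad w_+t_2:\tfrac{80}3,\\
{\bf Q}:&\quad w_+w_-:6,\qquad t_0t_1:8,\qquad t_1t_2:10 .
\end{align*}
All the couplings below follow from these and (\ref{sixj}). Only their moduli are used.

\medskip\noindent{\it Total spin $I=0$.} The state $(1,w_+)$ is uncoupled and has energy $1.84$. The states $(1,w_-)$, $(1,t_1)$, $(2,t_2)$ form a tridiagonal block with diagonal entries $1.84$, $1.84$, $4.32$ and squared couplings $\frac83$, $\frac53$. It is positive because
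\[
\frac{8/3}{1.84}+\frac{5/3}{4.32}<1.836<1.84 .
\]

\medskip\noindent{\it Total spin $I=1$.} There are two blocks. In the first, the states $(1,w_-)$, $(1,t_1)$, $(2,t_2)$, $(2,w_+)$ are coupled cyclically. The diagonal entries are $2.34$, $2.34$, $5.12$, $6.42$, and the squared couplings are $\frac23$, $\frac54$, $2$, $\frac5{12}$. This block is diagonally dominant.

The second block contains $(1,w_+)$ and $(2,t_1)$, with diagonal entries $2.34$ and $6.72$. These two states are not coupled directly. The remaining four states couple only to them:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
State & $(1,o)$ & $(1,t_0)$ & $(1,t_2)$ & $(2,w_-)$\\ \hline
Diagonal entry & $2.84$ & $2.84$ & $1.34$ & $6.42$\\
Squared coupling to $(1,w_+)$ & $\frac83$ & $\frac89$ & $\frac{10}9$ & $\frac5{12}$\\
Squared coupling to $(2,t_1)$ & $0$ & $\frac{20}9$ & $\frac1{36}$ & $6$
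\end{tabular}
\end{center}
The Schur complement of these four states is a $2\times2$ matrix. Its diagonal entries exceed $0.19$ and $4.9$. The modulus of its off-diagonal entry is at most
\[
\frac{\sqrt{160}/9}{2.84}+\frac{\sqrt{10}/18}{1.34}+\frac{\sqrt{5/2}}{6.42}<0.88 .
\]
Since $0.88^2<0.19\times4.9$, the block is positive.

We conclude that $\lambda_c\le2.84$ for spin-$1$. This also gives the upper bound in (\ref{main}) for $S=1$.

\vskip .8 true cm
\centerline{\bf III. TRIAL STATES AND THE LARGE-$S$ LIMIT}
\vskip .5 true cm

\centerline{\bf A. The valence bond state for spin-$1$}
\vskip .5 true cm

A short calculation already shows that the spin-$1$ line cannot reach $\delta=0.136$. The state of Affleck, Kennedy, Lieb and Tasaki (AKLT) has $\langle{\bf S}_i\cdot{\bf S}_{i+r}\rangle=4(-1/3)^r$ \cite{AKLT}. It has been used as a trial state for the chain with $\delta=0$ in Ref.~\cite{KRS}. On the disorder line, its energy per site is $-\frac43+\frac29(1-\delta)$, while that of $\psi$ is $-(1+\delta)$. The AKLT state is lower for every $\delta<1/7\approx0.143$. We now improve this bound and extend it to all spins.

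\vskip .5 true cm
\centerline{\bf B. A matrix product state for all $S$}
\vskip .5 true cm

We represent the states of a dimer as functions of a unit vector $\bf n$, built from spherical harmonics with $\ell\le2S$. Then $\bf L$ is the orbital angular momentum. By (\ref{red}), the phases can be chosen so that ${\bf K}=-\kappa_\ell{\bf n}$ between the spins $\ell-1$ and $\ell$. A bar will denote the average over the sphere.

Let $\sigma^a$ be the Pauli matrices and $\Sigma^a$ the spin-$\frac32$ matrices. Let $\tau^a$ be the $4\times2$ vector operator with $\tau^z|\frac12,m\rangle=|\frac32,m\rangle$. We write $\hat\sigma=n^a\sigma^a$ and $\hat\tau=n^a\tau^a$. These matrices satisfy
\begin{equation}
\tau^a\sigma^a=0,\qquad
\tau^{a\dagger}\tau^b=\tfrac32\delta^{ab}-\tfrac12\sigma^a\sigma^b,\qquad
\hat\tau^\dagger\Sigma^a\hat\tau=\sigma^a-\tfrac12n^a\hat\sigma .
\label{ids}
\end{equation}
For real $u,v,p,q$ we define the Hermitian $6\times6$ matrix
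\begin{equation}
C({\bf n})=\begin{pmatrix}u+v\hat\sigma&(p+q\hat\sigma)\hat\tau^\dagger\\
\hat\tau(p+q\hat\sigma)&0\end{pmatrix}=C_0+C_1+C_2 .
\end{equation}
The part $C_\ell$ has angular momentum $\ell$: $C_0$ contains $u$, $C_1$ contains $v$ and $p$, and $C_2$ contains $q$. The entries of $C$ are therefore allowed dimer states for every $S\ge1$. We have $\rho\equiv\overline{C^2}={\rm diag}(\rho_1,\rho_2)$ in block form, where
\[
\rho_1=u^2+v^2+p^2+q^2,\qquad\rho_2=\tfrac12(p^2+q^2).
\]
With $\Gamma={\rm diag}(\rho_1^{-1/2},-\rho_2^{-1/2})$, our trial state is
\[
\Psi=C({\bf n}_1)\,\Gamma\,C({\bf n}_2)\,\Gamma\cdots\Gamma\,C({\bf n}_M).
\]
Expectation values are summed over its two open matrix indices. If the resulting energy is negative, then some entry of $\Psi$ has a negative energy. Since $\Gamma\rho\Gamma=1$, all dimers on which an operator does not act can be integrated out from the two ends. The squared norm is ${\rm tr}\,\rho$, and
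\begin{equation}
\tfrac12\langle{\bf L}_k^2\rangle\,{\rm tr}\,\rho=2(v^2+2p^2+6q^2).
\label{one}
\end{equation}

Next we define ${\cal L}^a=\overline{C(L^aC)}$ and ${\cal K}^a=-\overline{C(K^aC)}$. The operator $L^a$ is antisymmetric and $K^a$ is symmetric. Hence $\overline{(L^aC)C}=-{\cal L}^a$ and $\overline{(K^aC)C}=-{\cal K}^a$, which gives
\begin{equation}
\langle V_k\rangle\,{\rm tr}\,\rho=-\sum_a{\rm tr}\,[\,\Gamma{\cal L}^a\Gamma({\cal L}^a+{\cal K}^a)\,].
\label{two}
\end{equation}
Rotational covariance implies $L^aC=-[J^a,C]$ with $J^a={\rm diag}(\sigma^a/2,\Sigma^a)$. Thus
\[
{\cal L}^a=\rho J^a-\overline{CJ^aC},\qquad
{\cal K}^a=\kappa_1\overline{n^a\{C_0,C_1\}}+\kappa_2\overline{n^a\{C_1,C_2\}} .
\]
The averages that we need are
\begin{gather*}
\overline{\hat\sigma\sigma^a\hat\sigma}=-\tfrac13\sigma^a,\qquad
\overline{\hat\tau\sigma^a\hat\sigma}=\tfrac23\tau^a,\qquad
\overline{\hat\tau\sigma^a\hat\tau^\dagger}=\tfrac13\Sigma^a,\\
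\overline{\hat\tau\hat\sigma\sigma^a\hat\sigma\hat\tau^\dagger}=-\tfrac15\Sigma^a,\qquad
\overline{n^a\hat\tau\hat\sigma\hat\tau^\dagger}=\tfrac1{15}\Sigma^a .
\end{gather*}
The last three follow by taking the trace with $\Sigma^a$ and using (\ref{ids}). We find
\[
{\cal L}^a=\begin{pmatrix}l_1\sigma^a&l_2\tau^{a\dagger}\\ l_2\tau^a&l_3\Sigma^a\end{pmatrix},\qquad
{\cal K}^a=\begin{pmatrix}k_1\sigma^a&k_2\tau^{a\dagger}\\ k_2\tau^a&k_3\Sigma^a\end{pmatrix},
\]
where
\begin{align*}
l_1&=\tfrac23v^2-\tfrac13p^2+q^2, & k_1&=\tfrac23(\kappa_1uv+\kappa_2pq),\\
l_2&=-\tfrac13pv, & k_2&=\tfrac13(\kappa_1up+\kappa_2vq),\\
l_3&=\tfrac13p^2+\tfrac35q^2, & k_3&=\tfrac2{15}\kappa_2pq .
\end{align*}
By (\ref{one}) and (\ref{two}), a long chain has a negative energy whenever $\lambda<\lambda_{\rm var}$, where
\begin{equation}
\lambda_{\rm var}=\frac{1}{v^2+2p^2+6q^2}\left[\frac{3l_1(l_1+k_1)}{\rho_1}
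-\frac{6l_2(l_2+k_2)}{\sqrt{\rho_1\rho_2}}+\frac{15\,l_3(l_3+k_3)}{2\rho_2}\right].
\label{var}
\end{equation}
Therefore $\lambda_c\ge\lambda_{\rm var}$.

As a check, for $p,q\to0$ the maximum of (\ref{var}) over $u/v$ is $\frac43(S+1)$. This reproduces the Majumdar-Ghosh point for $S=\frac12$ and the AKLT crossing $\delta=1/7$ for $S=1$.

We now use two choices of the parameters. The choice $(u,v,p,q)=(0.75,1,0.1,0.06)$ gives
\[
\lambda_{\rm var}>0.6557\,\kappa_1+0.0466\,\kappa_2+0.7829 .
\]
For $S=1$, $\frac32$ and $2$, the right side exceeds $2.741$, $3.483$ and $4.208$. The corresponding values of $\frac3{10}(5S+4)$ are $2.7$, $3.45$ and $4.2$.

The choice $(u,v,p,q)=(1.03,1,0.2,0.08)$ gives
\[
\lambda_{\rm var}>0.6877\,\kappa_1+0.0626\,\kappa_2+0.5314 .
\]
At $S=\frac52$ the right side exceeds $4.954$, while $\frac3{10}(5S+4)=4.95$. Since $d\kappa_\ell/dS\ge2$, its derivative with respect to $S$ is greater than $3/2$. It therefore stays above $\frac3{10}(5S+4)$ for all larger $S$. This completes the proof of (ii) and (iii).

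\vskip .5 true cm
\centerline{\bf C. The rotor limit}
\vskip .5 true cm

Consider a chain of rotors, restricted to $\ell\le m$, with the Hamiltonian
\[
\frac\lambda2\sum_k{\bf L}_k^2+\sum_k({\bf n}_k\cdot{\bf L}_{k+1}-{\bf L}_k\cdot{\bf n}_{k+1}).
\]
Let $\Lambda_m$ be its threshold, defined as in Sec.~II~A. Raising $m$ enlarges the space of trial states, so $\Lambda_m$ is non-decreasing.

On the dimer space, write $\frac12{\bf K}=-(S+\frac12){\bf n}+{\bf E}$. Between the spins $\ell-1$ and $\ell$, the operator $\bf E$ equals $\bf n$ times $\frac12(2S+1-\kappa_\ell)$, and this factor lies between $0$ and $\ell/2$. Also $\|{\bf L}\cdot{\bf n}'\|\le\ell$ at fixed $\ell$. The block of ${\bf L}\cdot{\bf E}'$ between $\ell'-1$ and $\ell'$ thus has norm at most $\ell\ell'/2$, and
\[
\pm{\bf L}\cdot{\bf E}'\le\ell(\ell'+\tfrac12)\le\tfrac12({\bf L}^2+{\bf L}'^2).
\]
The last expression also bounds $\pm{\bf E}\cdot{\bf L}'$ and $\pm{\bf L}\cdot{\bf L}'$. Hence $\sum_kV_k$ differs from $(S+\frac12)$ times the rotor interaction by an operator lying between $\pm3\sum_k{\bf L}_k^2$. It follows that
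\begin{equation}
|\lambda_c-(S+\tfrac12)\Lambda_{2S}|\le6 .
\end{equation}
By (\ref{main}), the sequence $\Lambda_m$ is bounded. It therefore has a limit $\Lambda$, and $\lambda_c/S\to\Lambda$ with $3/2\le\Lambda\le5/3$. This proves (iv). Since $J_2=2/(\lambda+2)$ on the line, the value of $SJ_2$ at the end point tends to a constant between $6/5$ and $4/3$.

\vskip .8 true cm
\centerline{\bf IV. SUMMARY}
\vskip .5 true cm

We have shown that the disorder line of the spin-$S$ chain ends at a sharply defined transition, and that the dimer state is gapped everywhere above it. The critical ratio of the exchanges is fixed within a factor of $10/9$ for every $S\ge1$. For spin-$1$ the transition lies at $0.156<\delta<0.174$, or $0.413<J_2<0.422$, and not at the point $(J_2,\delta)=(0.432,0.136)$ given in Ref.~\cite{PAT}.

Our results concern only the disorder line. We have not determined the order of the transition or the nature of the phase beyond it. The low energy of the AKLT state suggests a first order transition into the Haldane phase for spin-$1$, as is found numerically at the boundary of that phase on the axis $\delta=0$ \cite{KRS}. A proof of this remains open.

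\end{document}
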